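\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tZ}{\widetilde{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
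\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Branching laws via the Shimura correspondence]{Branching laws on the metaplectic cover of $\GL_2$ via the Shimura correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background}
Let $F$ be a finite extension of $\mathbb{Q}_p$, let $E=F(\sqrt d)$ be a quadratic extension with quadratic character $\omega_{E/F}$, and let $D$ be the quaternion division algebra over $F$. Put $G=\GL_2(E)$ and $H=\GL_2(F)$, and regard $D^\times$ as a subgroup of $G$ through an isomorphism $D\otimes E\cong M_2(E)$. The restriction of representations of $G$ to $H$ and to $D^\times$ is governed by the following theorem \cite{P92,P07,Gan}, in which $\mathrm{As}$ denotes the Asai lift.

\begin{theorem}[Prasad]\label{thm:prasad}
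Let $\Pi$ and $\pi$ be irreducible infinite dimensional representations of $G$ and $H$ whose central characters agree on $F^\times$.
\begin{enumerate}
\item If $\pi$ is a principal series, then $\dim\Hom_H(\Pi,\pi)=1$.
\item If $\pi$ is a discrete series with Jacquet--Langlands transfer $\rho$, then
\[\dim\Hom_H(\Pi,\pi)+\dim\Hom_{D^\times}(\Pi,\rho)=1.\]
\item In case $(2)$, $\Hom_{D^\times}(\Pi,\rho)\neq0$ if and only if the sign
\[\epsilon(\Pi,\rho):=\omega_{E/F}(-1)\,\epsilon(\tfrac12,\mathrm{As}(\Pi)\otimes\pi^\vee)\]
is $-1$.
\end{enumerate}
\end{theorem}

Patel \cite{Pa14,Pa17} began the study of the same question for the metaplectic double cover $\tG$ of $G$. This cover splits over $H$, and we fix the splitting $i(h)=(h,1)$. The cover $\tG_\C=\tG\times_{\mu_2}\C^\times$ also splits over $D^\times$ \cite[Theorem 3.1.1]{Pa14}, \cite{Pa16}.

Let $\pi_1$ be an irreducible genuine representation of $\tG$. Let $\pi_2$ be an irreducible infinite dimensional representation of $H$ whose central character $\omega$ agrees with that of $\pi_1$ on
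\[Z_0=F^\times\cap E^{\times2}=F^{\times2}\cup dF^{\times2}.\]
Without this condition there are no intertwining maps. Fix a non-trivial character $\psi$ of $E/F$, and put
\[\wh(\pi_1,\omega)=\dim\Hom_{F^\times}\bigl((\pi_1)_{N(E),\psi},\omega\bigr),\qquad k=[E^\times:F^\times E^{\times2}].\]
Here $N$ is the upper triangular unipotent subgroup and $F^\times$ is the centre of $H$. Patel's main theorem \cite[Theorems 1.2.1 and 5.1.3]{Pa14} has three parts.
\begin{itemize}
\item[(P1)] If $\pi_2$ is a principal series, outside a finite set depending on $\pi_1$, then $\dim\Hom_H(\pi_1,\pi_2)=\wh(\pi_1,\omega)$.
\item[(P2)] If $\pi_1$ is a principal series and $\pi_2$ is a discrete series with transfer $\sigma$, again outside a finite set, then
\begin{equation}\label{eq:patel}
\dim\Hom_H(\pi_1,\pi_2)+\dim\Hom_{D^\times}(\pi_1,\sigma)=k.
\end{equation}
\item[(P3)] If $\pi_2$ is supercuspidal and $\pi_1$ is arbitrary, then \eqref{eq:patel} holds with $\pi_1$ replaced by $\pi_1\oplus\pi_1'$, for an auxiliary representation $\pi_1'$ with complementary Whittaker space.
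\end{itemize}
Parts (P2) and (P3) assume a Working Hypothesis formulated by Prasad \cite[5.1.2]{Pa14}. It asks for splittings over $H$ and over $D^\times$ whose restrictions to $L^\times$ are conjugate in $\tG_\C$, for every quadratic extension $L$ of $F$.

Among later works, Patel and Prasad \cite{PP} study restriction to tori, and Lu \cite{Lu} determines the $\SL_2(F)$-invariant forms on genuine representations of $\widetilde{\SL}_2(E)$. We know of no earlier formula for $\dim\Hom_H(\pi_1,\pi_2)$ for general discrete series $\pi_1$ and $\pi_2$, of no analogue of Theorem \ref{thm:prasad}(3), and of no decision on the Working Hypothesis.

\subsection{Description of the results}
We compute $\dim\Hom_H(\pi_1,\pi_2)$ for every pair as above, for every $p$, and with no hypothesis. The answer involves the Shimura lift $\Pi$ of $\pi_1$, an irreducible representation of $G$ recalled in Theorem \ref{thm:FK}. For finite dimensional representations $\rho$ and $\sigma$ of $D^\times$ with central characters, write
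\[\langle\Pi,\rho\rangle=\dim\Hom_{D^\times}(\Pi,\rho),\qquad \Psi^2\sigma=\Sym^2\sigma-\textstyle\bigwedge^2\sigma .\]
We extend $\langle\Pi,\cdot\rangle$ additively to virtual representations.

A reducible genuine principal series has two constituents. The one that is not essentially square integrable is called an \emph{even Weil representation}. We call a pair $(\pi_1,\pi_2)$ \emph{exceptional} if $\pi_1$ is an even Weil representation, $\wh(\pi_1,\omega)=0$, and $\pi_2\cong\Ind_{B(F)}^H\xi$ for a character $\xi$ such that $\xi\delta_F^{1/2}$ occurs in $(\pi_1)_{N(E)}$. Here $B$ is the upper triangular subgroup and $\delta_F$ is the modulus character of $B(F)$.

\begin{theorem}\label{thm:main}
Let $\pi_1,\pi_2,\omega$ and $\Pi$ be as above.
\begin{enumerate}
\item Let $\pi_2$ be a principal series. Then
\[\dim\Hom_H(\pi_1,\pi_2)=\wh(\pi_1,\omega),\]
unless the pair is exceptional. For an exceptional pair the left side is $1$ and the right side is $0$.
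\item Let $\pi_2$ be a discrete series, and let $\sigma$ be its transfer to $D^\times$. Then
\[\dim\Hom_H(\pi_1,\pi_2)+\langle\Pi,\Psi^2\sigma\rangle=\wh(\pi_1,\omega).\]
\item In case $(2)$, write $\Psi^2\sigma=\sum_\rho n_\rho\,\rho$ with $\rho$ irreducible. If $\pi_1$ is not an even Weil representation, then
\[\dim\Hom_H(\pi_1,\pi_2)=\wh(\pi_1,\omega)-\sum_{\rho\,:\,\epsilon(\Pi,\rho)=-1}n_\rho .\]
If $\pi_1$ is an even Weil representation, then $\Pi$ is a character, and the sum is to be replaced by $n_\rho$ for $\rho=\Pi|_{D^\times}$.
\end{enumerate}
\end{theorem}

Thus the partner of $\Hom_H(\pi_1,\pi_2)$ in the dichotomy is a branching problem for the linear group $G$. Our second theorem explains why the restriction of $\pi_1$ itself to $D^\times$ cannot play this role.

Splittings are always understood to be continuous. We write $\Nm$ for norms and reduced norms, and $\tilde g$ for either lift of $g\in G$ to $\tG$. To a splitting $j:D^\times\to\tG_\C$ is attached a character $\nu_j$ of $F^\times$ such that
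\[j(y)^2=\nu_j(\Nm y)\,\tilde y^2\qquad(y\in D^\times);\]
see Section \ref{sec:split}.

\begin{theorem}\label{thm:D}
\leavevmode
\begin{enumerate}
\item Every splitting $j$ satisfies $\nu_j(-1)=-1$. The double cover $\tG$ does not split over $D^\times$, and the Working Hypothesis is false for every $E/F$.
\item Let $\sigma$ be an irreducible representation of $D^\times$ whose central character agrees on $Z_0$ with that of $\pi_1\circ j$. Then
\[\dim\Hom_{D^\times}(\pi_1\circ j,\sigma)=\langle\Pi,(\nu_j^{-1}\circ\Nm)\otimes\Psi^2\sigma\rangle .\]
\item If $-1\notin\Nm E^\times$, there is a splitting $j$ for which \eqref{eq:patel} holds for all pairs with $\pi_1$ an irreducible principal series and $\pi_2$ a discrete series. If $-1\in\Nm E^\times$, then for every $j$ the left side of \eqref{eq:patel} equals $k-1$ for infinitely many such pairs that are not excluded in {\rm(P2)}.
\end{enumerate}
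\end{theorem}

\subsection{Plan of the proofs}
Theorem \ref{thm:D}(1) is a computation with Hilbert symbols (Section \ref{sec:split}). For Theorem \ref{thm:main}(1) we start from Patel's description of $(\pi_1)_{N(F)}$ and locate its torsion (Section \ref{sec:ps}). This also gives the vanishing of $\Ext^1$ against the Steinberg representation. For $(\GL_{n+1},\GL_n)$, vanishing of this kind was conjectured by Prasad \cite{P18} and proved by Chan and Savin \cite{CS}.

In Section \ref{sec:int} we express the multiplicities as integrals of characters. The model is Waldspurger's formula for orthogonal groups \cite{Wa}, in the Euler--Poincar\'e form proposed in \cite{P18}. Our proof exhausts $\pi_1$ by $H$-submodules that have resolutions on the tree of $H$, of the kind introduced by Schneider and Stuhler \cite{SS} and by Meyer and Solleveld \cite{MS}. As in \cite{P92} and \cite{Pa14}, we subtract a principal series to make a character bounded, but we do this on $H$ rather than on $\tG$.

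In Section \ref{sec:lift} we insert the character identity of Flicker and Kazhdan. It introduces the map $y\mapsto y^2$, and with it $\Psi^2$.

\section{Preliminaries}

\subsection{The cover}
We write $(\ ,\ )_E$ and $(\ ,\ )_F$ for the quadratic Hilbert symbols, and use the identities
\begin{equation}\label{eq:hilb}
(a,b)_E=(a,\Nm b)_F\quad(a\in F^\times),\qquad (a,b)=(a+b,-ab)\quad(a+b\ne0).
\end{equation}
In particular $(\ ,\ )_E$ is trivial on $F^\times\times F^\times$.

The group $\tG$ is $G\times\mu_2$ with Kubota's cocycle \cite[\S2.4]{Pa14}. The cocycle is trivial on $H\times H$, and its value on $(\diag(a_1,a_2),\diag(b_1,b_2))$ is $(a_1,b_2)_E$. We identify $H$ with $i(H)$. Let $A\subset G$ be the diagonal torus and $Z$ the centre. Then
\begin{equation}\label{eq:comm}
\tilde g\tilde z\tilde g^{-1}=(z,\det g)_E\,\tilde z\qquad(z\in Z,\ g\in G).
\end{equation}
The centres of $\tG$ and $\tA$ are the inverse images $\tZ^2$ and $\tA^2$ of the groups of squares in $Z$ and $A$.

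Since $[E^\times:E^{\times2}]=4/|2|_E$ and $[F^\times:Z_0]=2/|2|_F$, we have $k=2/|2|_F\ge2$ and $[E^\times:E^{\times2}]=k^2$. Hence $F^\times E^{\times2}$ is its own annihilator for $(\ ,\ )_E$. It follows that $A(F)\tA^2$, like $\tZ\tA^2$, is a maximal abelian subgroup of $\tA$.

An irreducible genuine representation $\tau$ of $\tA$ therefore has dimension $k^2$, and it is multiplicity free under $A(F)$. If a character $\omega$ of $Z(F)$ agrees with $\tau$ on $Z_0$, then the eigenspace $\tau_\omega$ has dimension $k$. An element $\tilde z\in\tZ$ multiplies an eigencharacter of $A(F)$ by $(z,\det(\cdot))_E$, and this character is trivial only for $z\in F^\times E^{\times2}$. Hence
\begin{equation}\label{eq:span}
\text{if $0\neq v\in\tau_\omega$ is an eigenvector of $A(F)$, then $\tZ v$ spans $\tau_\omega$.}
\end{equation}

\subsection{Jacquet modules and Kirillov functions}\label{ss:kir}
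The facts in this subsection are in \cite{GPS} and \cite[\S\S2.5--2.7]{Pa14}. Parabolic induction is normalized, and Jacquet modules are not. Let $V$ be the space of $\pi_1$, and put
\[Q=V_{N(E)},\qquad W=V_{N(E),\psi}.\]

For $\tau$ as above, define $e(\tau)\in\mathbb{R}$ by the condition that $\diag(t,t^{-1})$ acts by a scalar of absolute value $|t|_E^{e(\tau)}$ for $t\in E^{\times2}$. The Weyl conjugate $\tau^w$ has $e(\tau^w)=-e(\tau)$. The principal series $\Ind\tau$ has a Jacquet module with constituents $\tau\delta_E^{1/2}$ and $\tau^w\delta_E^{1/2}$. Its twisted Jacquet module is $\tau|_{\tZ}$.

If $\Ind\tau$ is irreducible, then it is isomorphic to $\Ind\tau^w$, and $\wh(\Ind\tau,\omega)=k$ whenever $\omega$ agrees with $\tau$ on $Z_0$. If it is reducible, then $e(\tau)=\pm\frac12$. Taking $e(\tau)=-\frac12$, the even Weil constituent is a quotient of $\Ind\tau^w$ and has $Q=\tau\delta_E^{1/2}$ and $\dim W=1$. The other constituent has $Q=\tau^w\delta_E^{1/2}$.

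For $x\in F^\times$ put $a(x)=\diag(x,1)\in H$. For $v\in V$ let $K_v(x)\in W$ be the image of $\pi_1(a(x))v$. The function $K_v$ vanishes for large $|x|$. It vanishes for small $|x|$ if $v$ maps to $0$ in $Q$. There is an exact sequence of $A(F)$-modules
\begin{equation}\label{eq:kir}
0\to C_c^\infty(F^\times,W)\to V_{N(F)}\to Q\to0 .
\end{equation}
The map $v\mapsto K_v$ factors through $V_{N(F)}$ and is the identity on the first term.

\subsection{Characters and the Shimura lift}
For $g\in G$ put
\[\Delta(g)=\bigl|(\tr g)^2/\det g-4\bigr|_E^{1/2}.\]
On $H$ and on $D^\times$ this is the density in the Weyl integration formula. The character $\Theta$ of an irreducible representation of $G$ or $\tG$ is locally integrable and is locally constant on the regular set, and $\Delta\Theta$ is locally bounded. This is due to Harish-Chandra for $G$ and to Li \cite[\S4.3]{Li} for $\tG$.

For $y\in G$ with $\tr y\ne0$ put
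\[y^*=(\tr y,-\det y)_E\;\tilde y^2\in\tG .\]
This is the map of \cite[\S4]{FK} for the double cover of $\GL_2$. By \eqref{eq:hilb}, $y^*=(y^2,1)$ for diagonal $y$. By \eqref{eq:hilb} and \eqref{eq:comm},
\begin{equation}\label{eq:star}
(zy)^*=(z^2,1)\,y^*\quad(z\in Z),\qquad y^*=\tilde y^2\quad\text{if }\tr y,\ \det y\in F .
\end{equation}

\begin{theorem}[Flicker; Flicker--Kazhdan]\label{thm:FK}
To $\pi_1$ corresponds an irreducible representation $\Pi$ of $G$, with $\omega_\Pi(z)=\omega_{\pi_1}((z^2,1))$, such that for all regular semisimple $x\in G$
\begin{equation}\label{eq:FK}
\Delta(x)\Theta_{\pi_1}(\tilde x)=|2|_E^{-1}\sum_{y\in G,\ y^2=x}(\tilde x/y^*)\,\Delta(y)\Theta_\Pi(y).
\end{equation}
Discrete series correspond to discrete series, and even Weil representations correspond to characters. An irreducible $\Ind\tau$ corresponds to the irreducible principal series induced from $y\mapsto\omega_\tau((y^2,1))$.
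\end{theorem}

See \cite[\S5.2]{Fl} and \cite[\S26]{FK}. The normalization \eqref{eq:FK} is that of \cite[\S3.1]{Zou}, with $r=n=2$ and $c=0$. The vanishing of $\Theta_{\pi_1}$ at non-squares is \cite[Proposition 3]{FK}. The ratio $\tilde x/y^*$ is a scalar, and the identity remains true for lifts of $x$ to $\tG_\C$.

\section{Splittings over $D^\times$}\label{sec:split}

The map $\mathrm{sq}:\tG_\C\to\C^\times$, $(\tilde g,c)\mapsto c^2$, is a homomorphism with kernel $\tG$. Let $j$ be a splitting over $D^\times$. The commutator subgroup of $D^\times$ is the kernel of $\Nm$, so $\mathrm{sq}\circ j=\nu\circ\Nm$ for a character $\nu=\nu_j$ of $F^\times$. This says that $j(y)^2=\nu(\Nm y)\tilde y^2$.

Conjugation in $\tG_\C$ does not change $\nu$. We may therefore fix $\alpha\in F^\times\setminus\Nm E^\times$ and take
\[D=\left\{\begin{pmatrix}u&r\\ \alpha\bar r&\bar u\end{pmatrix}: u,r\in E\right\}.\]

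\begin{proposition}\label{prop:nu}
We have $\nu(-1)=-1$, and $j(a)=\nu(a)\,(a,-\alpha d)_F\;i(a)$ for all $a\in F^\times$.
\end{proposition}

\begin{proof}
Put $\kappa(a)=j(a)/i(a)$. This is a character of $F^\times$ with $\kappa^2=\nu^2$, so $\eta=\kappa/\nu$ is trivial on squares.

Let $a\in F^\times$ be a non-square. Since $F(\sqrt a)$ embeds in $D$, there is an element
\[x=\begin{pmatrix}t\sqrt d&r\\ \alpha\bar r&-t\sqrt d\end{pmatrix}\in D,\qquad t\in F,\qquad x^2=dt^2+\alpha\Nm r=a .\]
This equation defines a smooth quadric with a rational point, so we may take $t\neq0$ and $r\ne0$.

Let $e_1$ be the first standard basis vector, and let $g$ be the matrix with columns $e_1$ and $xe_1$. Then $\det g=\alpha\bar r$, and $x=gx_0g^{-1}$ with $x_0=\left(\begin{smallmatrix}0&a\\1&0\end{smallmatrix}\right)\in H$. By \eqref{eq:comm} and \eqref{eq:hilb},
\[\tilde x^2=\tilde g\,i(a)\,\tilde g^{-1}=(a,\alpha\bar r)_E\,i(a)=(a,\Nm r)_F\,i(a).\]
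Since $j(a)=j(x)^2=\nu(-a)\tilde x^2$, we obtain $\eta(a)=\nu(-1)(a,\Nm r)_F$.

Now $a-\alpha\Nm r=dt^2$, so \eqref{eq:hilb} gives
\[(a,-\alpha\Nm r)_F=(d,a\alpha\Nm r)_F=-(d,a)_F .\]
Thus $(a,\Nm r)_F=-(a,-\alpha d)_F$, and
\[\eta(a)\,(a,-\alpha d)_F=-\nu(-1)\qquad\text{for every non-square }a .\]
The left side is a character of $F^\times/F^{\times2}$. This group has order at least $4$, so some product of two non-squares is a non-square. The constant $-\nu(-1)$ therefore equals its own square, and so it is $1$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
A splitting with values in $\tG$ would have $\nu=1$, which is excluded by Proposition \ref{prop:nu}.

Every splitting over $H$ has the form $i'=(\chi\circ\det)\,i$, and then $\mathrm{sq}\circ i'=\chi^2\circ\det$. Let $L/F$ be the unramified quadratic extension, and choose $y\in L^\times$ with $\Nm y=-1$. For any embeddings of $L$ in $M_2(F)$ and in $D$, we have $\mathrm{sq}(i'(y))=1$ and $\mathrm{sq}(j(y))=-1$. Hence $i'(y)$ and $j(y)$ are not conjugate.
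\end{proof}

Twisting $j$ by $\chi\circ\Nm$ multiplies $\nu_j$ by $\chi^2$, and the squares among the characters of $F^\times$ are exactly the even characters. Hence every character $\nu$ with $\nu(-1)=-1$ occurs as some $\nu_j$.

\section{Part 1 of Theorem \ref{thm:main}}\label{sec:ps}

Let $\oo$, $\varpi$ and $q$ be the ring of integers, a uniformizer and the residue cardinality of $F$. The group $Z(F)$ acts semisimply on $V$, $W$ and $Q$, because $Z_0$ acts by scalars. A subscript $\omega$ denotes the $\omega$-eigenspace. Thus
\[\Hom_H(V,\pi_2)=\Hom_H(V_\omega,\pi_2),\qquad \wh(\pi_1,\omega)=\dim W_\omega .\]

We compute $\Ext$ in the category of smooth representations of $H$ with central character $\omega$. Tensoring any object with the chain complex of the tree of $H$ gives a projective resolution of length one, so $\Ext^2$ vanishes. Put $\EP=\dim\Hom-\dim\Ext^1$.

Let $\xi=(\xi_1,\xi_2)$ be a character of $A(F)$ with $\xi_1\xi_2=\omega$. Put $I(\xi)=\Ind_{B(F)}^H\xi$, and define $s(\xi)\in\mathbb{R}$ by $|\xi_1/\xi_2|=|\cdot|_F^{s(\xi)}$. Let $J=(V_\omega)_{N(F)}$, and let $J_0\subset J$ be the kernel of $v\mapsto K_v$. By \eqref{eq:kir}, $J_0$ embeds in $Q_\omega$.

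\begin{lemma}\label{lem:ep}
We have
\[\EP(V_\omega,I(\xi))=\wh(\pi_1,\omega),\qquad \dim\Ext^1(V_\omega,I(\xi))=\dim\Hom_{A(F)}(\xi\delta_F^{1/2},J_0).\]
If $V_\omega$ is an increasing union of $H$-submodules $V_n$, then $\Ext^l(V_\omega/V_n,I(\xi))=0$ for all $l$ once $n$ is large.
\end{lemma}

\begin{proof}
Let $M\subset J$ be the subspace on which $a(\oo^\times)$ acts by $\xi_1$. It is a module over $R=\C[t,t^{-1}]$, with $t$ acting as $a(\varpi)$. Induction and the Jacquet functor are exact and adjoint, so
\[\Ext^l(V_\omega,I(\xi))=\Ext^l_R(M,\C_\xi),\]
where $t$ acts on $\C_\xi$ by $(\xi\delta_F^{1/2})(a(\varpi))$.

By \eqref{eq:kir}, $M$ contains a free module of rank $\dim W_\omega$ with finite codimension. So $M$ is finitely generated of that rank. A non-zero function on $F^\times$ that vanishes for large $|x|$ has linearly independent translates under the powers of $\varpi$. Hence the torsion submodule of $M$ is $M\cap J_0$. The two formulae now follow from the structure theorem for modules over the principal ideal domain $R$.

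Finally, $M$ is finitely generated, so it lies in $(V_n)_{N(F)}$ for large $n$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:tors}
Suppose that $s(\xi)\le0$ and that $J_0$ contains an eigenvector with character $\xi\delta_F^{1/2}$. Then $\pi_1$ is an even Weil representation, $s(\xi)=0$, and $W_\omega=0$.
\end{lemma}

\begin{proof}
Let $v\in V_\omega$ represent the eigenvector, and let $\bar v\ne0$ be its image in $Q$. The character $\xi\delta_F^{1/2}$ occurs in a constituent $\tau\delta_E^{1/2}$ of $Q$. Comparing absolute values on $\diag(t,t^{-1})$, for $t\in F^{\times 2}$, gives
\[s(\xi)=2e(\tau)+1 .\]
Hence $e(\tau)\le-\frac12$. By \S\ref{ss:kir}, $\pi_1$ is either an irreducible principal series or an even Weil representation. In both cases it is a quotient of $I=\Ind\tau^w$. Since $e(\tau)\ne e(\tau^w)$, the constituent $Q_1=\tau\delta_E^{1/2}$ is a direct summand of $Q$, and $\bar v\in Q_1$.

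Let $I_0\subset I$ consist of the functions supported on the open Bruhat cell. Let $U$ be the space of $\tau^w$, let $w_0$ lift the Weyl element, and put $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. The integrals
\[\int_Ef(w_0n(b))\,db\qquad\text{and}\qquad\int_Ef(w_0n(b))\,\psi(-b)\,db\]
identify $(I_0)_{N(E)}$ and $(I_0)_{N(E),\psi}=I_{N(E),\psi}$ with $U$. The group $\tZ$ acts on $U$ in the same way in both identifications.

The module $(I_0)_{N(E)}$ maps isomorphically onto $Q_1$, and $I_{N(E),\psi}$ maps onto $W$. We obtain a surjective $\tZ$-map $\lambda:Q_1\to W$, which is bijective if $I$ is irreducible.

Choose $f\in I_0$ with image $\bar v$ in $Q$. For small $|x|$, the function $b\mapsto(a(x)f)(w_0n(b))$ is supported in the kernel of $\psi$, so the two integrals agree on $a(x)f$. The Kirillov functions of $v$ and of the image of $f$ agree near $0$. Therefore, for small $|x|$,
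\[0=K_v(x)=\lambda(a(x)\bar v)=(\xi\delta_F^{1/2})(a(x))\,\lambda(\bar v).\]
So $\lambda$ is not injective, and $\pi_1$ is an even Weil representation. Then $e(\tau)=-\frac12$ and $s(\xi)=0$. By \eqref{eq:span}, $\lambda$ vanishes on all of $(Q_1)_\omega$. Since $\lambda$ is onto, $W_\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Write $\pi_2=I(\xi)$ with $s(\xi)\le0$. If the pair is not exceptional, Lemmas \ref{lem:ep} and \ref{lem:tors} show that $\Ext^1(V_\omega,\pi_2)=0$ and that $\dim\Hom_H(\pi_1,\pi_2)=\wh(\pi_1,\omega)$.

If the pair is exceptional, take $\xi$ as in the definition. Then $J=Q_\omega$ by \eqref{eq:kir}. This module is a sum of distinct characters of $A(F)$, one of which is $\xi\delta_F^{1/2}$. By Frobenius reciprocity the multiplicity is $1$.
\end{proof}

Exceptional pairs exist for every even Weil representation. Indeed $\dim W=1$, while there are $k\geq2$ possible characters $\omega$, and $I(\xi)$ is irreducible when $s(\xi)=0$.

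\begin{corollary}\label{cor:st}
Let $\pi_2$ be a twist of the Steinberg representation. Then $\Ext^1(V_\omega,\pi_2)=0$. If $V_\omega$ is an increasing union of $H$-submodules $V_n$, then for large $n$
\[\EP(V_n,\pi_2)=\dim\Hom_H(\pi_1,\pi_2).\]
\end{corollary}

\begin{proof}
The representation $\pi_2$ is a quotient of some $I(\xi^-)$ with $s(\xi^-)=-1$, and it is a submodule of some $I(\xi^+)$. Since $\Ext^2=0$, the group $\Ext^1(Y,\pi_2)$ is a quotient of $\Ext^1(Y,I(\xi^-))$ for every $Y$. For $Y=V_\omega$ the latter vanishes, by Lemmas \ref{lem:ep} and \ref{lem:tors}.

For $Y=V_\omega/V_n$ with $n$ large, Lemma \ref{lem:ep} gives $\Ext^1(Y,I(\xi^-))=0$ and $\Hom(Y,I(\xi^+))=0$. Hence $\Hom(Y,\pi_2)$ and $\Ext^1(Y,\pi_2)$ vanish, and the second assertion follows from the long exact sequence.
\end{proof}

\section{Two integral formulae}\label{sec:int}

From now on $L$ runs over the quadratic field extensions of $F$, and the compact groups $L^\times/F^\times$ and $L^\times/F^{\times2}$ have volume $1$. In (1) below $L$ is embedded in $M_2(F)$, and in (2) it is embedded in $D$.

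\begin{theorem}\label{thm:int}
\leavevmode
\begin{enumerate}
\item If $\pi_2$ is a discrete series, then
\[\dim\Hom_H(\pi_1,\pi_2)=\wh(\pi_1,\omega)+\frac12\sum_L\int_{L^\times/F^{\times2}}\Delta(x)\,\Theta_{\pi_1}(i(x))\,\Theta_{\pi_2}(x^{-1})\,dx .\]
\item Let $\pi$ be either $\pi_1\circ j$ or the restriction to $D^\times$ of an irreducible representation of $G$. Let $\Theta_\pi$ be the restriction of the corresponding character. If $\rho$ is an irreducible representation of $D^\times$ on which $F^{\times2}$ acts as it does on $\pi$, then
\[\dim\Hom_{D^\times}(\pi,\rho)=\frac12\sum_L\int_{L^\times/F^{\times2}}\Delta(x)\,\Theta_\pi(x)\,\Theta_\rho(x^{-1})\,dx .\]
\end{enumerate}
\end{theorem}

The integrands are bounded. Both statements are unchanged by twisting with a power of $|\det|$. We may therefore assume in this section that the representation of $\tG$ or $G$ has unitary central character. The letter $C$ denotes constants that are independent of $n$ and of the group elements.

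\subsection{Traces on fixed vectors}
For $g$ in a small conjugation invariant neighbourhood of $1$ in $G$, let $\mathbf s(g)$ be the square of either lift of $\exp(\frac12\log g)$. The section $\mathbf s$ commutes with conjugation. Near $1$ it agrees with any local splitting, so it is a homomorphism on small compact open subgroups. We use $\mathbf s$ to regard these as subgroups of $\tG$.

\begin{lemma}\label{lem:bound}
Let $V$ be an irreducible representation of $G$ or $\tG$, with unitary central character and with character $\Theta$. Let $\mathfrak L\subset M_2(E)$ be a lattice, and put $U_n=1+\varpi^n\mathfrak L$, which is a group for large $n$. Let $\mathcal C$ be a compact subset of a maximal torus of $G$, and suppose that its elements normalize $\mathfrak L$. Then, for all large $n$ and all regular $g\in\mathcal C$,
\[\dim V^{U_n}\le Cq^{2n},\qquad \Delta(g)\,\bigl|\tr(\tilde g\mid V^{U_n})\bigr|\le C .\]
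For fixed regular $g$, the trace equals $\Theta(\tilde g)$ once $n$ is large enough.
\end{lemma}

\begin{proof}
The trace is the mean of $\Theta(\tilde gu)$ over $u\in U_n$. The last assertion follows from local constancy.

Put $\mathrm{disc}\,Y=(\tr Y)^2-4\det Y$. Then $\Delta(1+\varpi^nY)=q^{-2n}|\mathrm{disc}\,Y|_E^{1/2}$ for $Y\in\mathfrak L$, and $|\mathrm{disc}|_E^{-1/2}$ is locally integrable on $M_2(E)$. As $\Delta\Theta$ is locally bounded, this gives the bound on the dimension.

Write $g=a+bY_0$, where $a,b\in E$ and $Y_0$ is a fixed non-zero traceless element of the Lie algebra of the torus. On $\mathcal C$, the ratio $\Delta(g)/|b|_E$ is bounded above and away from $0$. For $u=1+\varpi^nY$ we have
\[gu=a+b\,(Y_0+b^{-1}\varpi^ngY).\]
Hence there is $c>0$ such that $\Delta(gu)=\Delta(g)$ for all $u\in U_n$ whenever $q^{-2n}\le c|b|_E$. In that case the bound on the trace follows from the local boundedness of $\Delta\Theta$.

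In the remaining case $\Delta(g)\le Cq^{-2n}$. The normalizer of $\mathfrak L$ is compact modulo the centre, so the eigenvalues of $\tilde g$ on $V^{U_n}$ have absolute value $1$. The trace is therefore at most $\dim V^{U_n}\le Cq^{2n}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}(2)]
Take $\mathfrak L=\oo_D\otimes\oo_E$, which is normalized by $D^\times$. The group $D^\times/F^{\times2}$ is compact. By Schur orthogonality and the Weyl integration formula, the multiplicity of $\rho$ in $\pi^{U_n}$ is
\[\frac12\sum_L\int_{L^\times/F^{\times2}}\Delta(x)\,\tr(x\mid\pi^{U_n})\,\Theta_\rho(x^{-1})\,dx .\]
As $n\to\infty$, this increases to the multiplicity of $\rho$ in $\pi$. On compact sets, $j(x)$ differs from $\tilde x$ by a bounded scalar. So Lemma \ref{lem:bound} and dominated convergence give the limit.
\end{proof}

\subsection{A resolution on the tree of $H$}
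Let $X$ be the tree of $H$. For a vertex $x$, represented by a lattice $\Lambda\subset F^2$, and for an edge $e=\{x,y\}$, put
\[\mathfrak A_x=\mathrm{End}_\oo(\Lambda)\otimes\oo_E,\qquad U_{x,n}=1+\varpi^n\mathfrak A_x,\qquad U_{e,n}=U_{x,n}U_{y,n}=1+\varpi^n(\mathfrak A_x+\mathfrak A_y).\]
Fix $n_0\ge2$ such that $\mathbf s$ is a homomorphism on $U_{x,n_0-1}$ for one vertex $x$, and hence for all. For $n\ge n_0$ it is then a homomorphism on $U_{f,n}$ for every facet $f$.

These groups commute with $Z(F)$ in $\tG$, so they act on $V_\omega$. Let $p_f$ be the projection of $V_\omega$ onto the space $V_{f,n}$ of $U_{f,n}$-fixed vectors, and put
\[V_n=\sum_xV_{x,n}.\]
The $V_n$ are $H$-submodules of $V_\omega$, and they increase to $V_\omega$. Let $H_f$ be the stabilizer of $f$ in $H$, and let $\varepsilon_f$ be its orientation character, which is trivial for a vertex.

\begin{lemma}\label{lem:res}
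For a vertex $x$ and an edge $e$, the boundary map gives a projective resolution
\[0\to\ind_{H_e}^H(V_{e,n}\otimes\varepsilon_e)\to\ind_{H_x}^HV_{x,n}\to V_n\to0 .\]
\end{lemma}

\begin{proof}
This is a case of the argument of \cite{SS,MS}. The two induced modules are the direct sums of the $V_{f,n}$ over all edges and over all vertices. They are projective, because $H_f$ is open and compact modulo the centre. The first map is injective, because every finite non-empty set of edges has a free end.

For an edge $e=\{x,y\}$ we have $p_xp_y=p_yp_x=p_e$. Suppose that $y$ lies on the path from $x$ to a vertex $z$. In an apartment through these vertices, one root subgroup of $U_{y,n}$ lies in $U_{x,n}$, the other lies in $U_{z,n}$, and the diagonal part lies in both. The Iwahori factorization then gives $p_xp_yp_z=p_xp_z$.

Now let $\sum_z v_z=0$, where $v_z\in V_{z,n}$ and $z$ runs over a finite subtree. Let $x$ be an end of this subtree, with neighbour $y$. Then
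\[v_x=-\sum_{z\ne x}p_xp_zv_z=-p_xp_y\sum_{z\neq x}v_z\in V_{e,n}.\]
Subtracting a boundary removes $x$ from the subtree. Exactness in the middle follows by induction.
\end{proof}

Define a function on $H$ by
\[\phi_n(h)=\sum_{f\in\{x,e\}}\frac{(-1)^{\dim f}}{\vol(H_f/F^\times)}\;1_{H_f}(h)\,\varepsilon_f(h)\,\tr(h\mid V_{f,n}).\]
For a maximal torus $T$ of $H$, let $T_c$ be its largest subgroup that is compact modulo the centre, and give $T_c/F^\times$ volume $1$. Let $\pi$ be an irreducible representation of $H$ with central character $\omega$. Lemma \ref{lem:res} and the Weyl integration formula give
\begin{equation}\label{eq:weyl}
\EP(V_n,\pi)=\int_{H/F^\times}\phi_n(h)\,\Theta_\pi(h^{-1})\,dh
=\frac12\sum_T\int_{T_c/F^\times}\Delta(\gamma)\,O_\gamma(\phi_n)\,\Theta_\pi(\gamma^{-1})\,d\gamma .
\end{equation}
Here $T$ runs over the conjugacy classes of maximal tori, and $O_\gamma$ is the orbital integral.

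Put $\Gamma=1$ if $T$ is elliptic, and $\Gamma=a(\varpi)^{\mathbb Z}$ if $T=A(F)$. Let $X^\gamma$ be the set of facets stabilized by $\gamma$. Unfolding the orbital integral, as in \cite[\S2]{Ko}, gives
\begin{equation}\label{eq:orb}
O_\gamma(\phi_n)=\sum_{f\in\Gamma\backslash X^\gamma}(-1)^{\dim f}\,\varepsilon_f(\gamma)\,\tr(\gamma\mid V_{f,n}).
\end{equation}

\subsection{The orbital integrals}
Let $\Theta_\omega(\gamma)$ be the mean of $\omega(z)^{-1}\Theta_{\pi_1}(z\gamma)$ over $z\in F^\times/F^{\times2}$. The trace of $\gamma$ on $V_{f,n}$ is the corresponding mean of traces on $V^{U_{f,n}}$, so Lemma \ref{lem:bound} applies to it.

\begin{proposition}\label{prop:orb}
For all large $n$ and all regular $\gamma\in T_c$, we have $\Delta(\gamma)|O_\gamma(\phi_n)|\le C$. For fixed $\gamma$ and $n\to\infty$, the limit of $O_\gamma(\phi_n)$ is $\Theta_\omega(\gamma)$ if $T$ is elliptic, and $0$ if $T$ is split.
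\end{proposition}

\begin{proof}
Write $T=\mathcal L^\times$ for a quadratic \'etale algebra $\mathcal L$ with maximal order $\oo[\theta]$, and identify $F^2$ with $\mathcal L$. The \emph{core} of $X$ is the subtree spanned by the classes of the lattices stable under $\oo[\theta]$. It is a vertex, a closed edge or an apartment, according as $\mathcal L$ is unramified, ramified or split.

The vertices at distance $r\ge1$ from the core are the $T$-translates of the class of $\oo[\varpi^r\theta]$. Modulo $\Gamma$ there are at most $Cq^r$ of them. The neighbour of $\oo[\varpi^r\theta]$ towards the core is $\oo[\varpi^{r-1}\theta]$.

\emph{Step 1: the core.} Modulo $\Gamma$ the core has finitely many facets. By Lemma \ref{lem:bound}, their contribution to \eqref{eq:orb} is at most $C\Delta(\gamma)^{-1}$. For large $n$ it equals $\Theta_\omega(\gamma)$ times the sum of $(-1)^{\dim f}\varepsilon_f(\gamma)$ over the facets of the core stabilized by $\gamma$, taken modulo $\Gamma$. This sum is $1$ if $T$ is elliptic and $0$ if $T$ is split.

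If $\mathcal L$ is ramified and $\gamma$ has odd valuation, then $\gamma$ stabilizes no other facet, and we are done. Otherwise we may multiply $\gamma$ by a scalar and assume that
\[\gamma=a+b\theta\in\oo[\theta]^\times .\]
Let $m$ be the valuation of $b$. Then $\Delta(\gamma)$ is a constant multiple of $q^{-2m}$, and $\gamma$ fixes exactly the vertices at distance at most $m$ from the core. We pair each fixed vertex $x$ outside the core with the edge $e$ that leads from $x$ towards the core.

\emph{Step 2: cancellation.} Let $x$ have distance $r$ from the core, with $1\le r\le m$. We claim that
\begin{equation}\label{eq:cancel}
\tr(\gamma\mid V_{x,n})=\tr(\gamma\mid V_{e,n})\qquad\text{if }\ n-1-m+r\ge n_0 .
\end{equation}
After translating by $T$, we may assume that $x$ is the class of $\oo[\varpi^r\theta]$. In the basis $(\varpi^r\theta,1)$ we have $\mathfrak A_x=M_2(\oo_E)$ and
\[\gamma=\begin{pmatrix}*&b\varpi^{-r}\\ b'&*\end{pmatrix}\in\GL_2(\oo),\quad b'\in\varpi^{m+r}\oo,\qquad U_{e,n}=1+\varpi^{n-1}\oo_EE_{12}+\varpi^n\mathfrak A_x ,\]
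where $E_{12}$ is the elementary matrix.

For $c\in\varpi^{n-1-m+r}\oo_E$, put $t=\diag(1+c,1)\in U_{x,n_0}$. Then
\[t\gamma t^{-1}\equiv\gamma+cb\varpi^{-r}E_{12}\pmod{\varpi^n\mathfrak A_x},\]
and $cb\varpi^{-r}$ runs over $\varpi^{n-1}\oo_E$. Since $\gamma$ is upper triangular modulo $\varpi$, the commutators $u_c=\gamma^{-1}t\gamma t^{-1}$ lie in $U_{e,n}$ and meet every coset of $U_{x,n}$.

The identity $\gamma u_c=t\gamma t^{-1}$ also holds in $\tG$. Indeed, $\gamma$ normalizes $U_{x,n_0}$, and on this group $\mathbf s$ is a homomorphism that commutes with conjugation. As $t$ commutes with $p_x$, we get
\[\tr(\gamma u_cp_x)=\tr(t\gamma t^{-1}p_x)=\tr(\gamma p_x).\]
Averaging over the cosets gives $\tr(\gamma p_e)=\tr(\gamma p_x)$, which is \eqref{eq:cancel}.

\emph{Step 3: the remaining terms.} By \eqref{eq:cancel}, only the pairs with $1\le r\le m-n+n_0$ contribute. There are none if $n\ge m+n_0$, which proves the assertion about the limit.

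If $n<m+n_0$, there are at most $Cq^{m-n}$ such pairs modulo $\Gamma$. Each contributes at most $Cq^{2n}$, by Lemma \ref{lem:bound} and the transitivity of $H$ on vertices and on edges. Their total is therefore at most
\[Cq^{m+n}\le Cq^{n_0}q^{2m},\]
which is bounded by a constant times $\Delta(\gamma)^{-1}$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:int}}
Let $P$ be an irreducible principal series of $H$ with central character $\omega$. The function $\Theta_P$ vanishes on regular elliptic elements. By the theorem of Casselman and Prasad \cite[Theorem 2.7]{P92} (see also \cite[\S1.3]{Pa14}), the difference $\Theta_{\pi_2}-\Theta_P$ extends to a locally constant function on $H$. It is therefore bounded on each $T_c$.

Subtract \eqref{eq:weyl} for $P$ from \eqref{eq:weyl} for $\pi_2$. Proposition \ref{prop:orb} and dominated convergence give
\[\lim_{n\to\infty}\bigl(\EP(V_n,\pi_2)-\EP(V_n,P)\bigr)=\frac12\sum_L\int_{L^\times/F^\times}\Delta(x)\,\Theta_\omega(x)\,\Theta_{\pi_2}(x^{-1})\,dx .\]
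By the definition of $\Theta_\omega$, the right side is the sum of integrals in Theorem \ref{thm:int}(1). By Lemma \ref{lem:ep}, $\EP(V_n,P)=\wh(\pi_1,\omega)$ for large $n$.

It remains to show that $\EP(V_n,\pi_2)$ tends to $\dim\Hom_H(\pi_1,\pi_2)$. For twists of the Steinberg representation this is Corollary \ref{cor:st}.

If $\pi_2$ is supercuspidal, then it is projective and injective in our category. So $\EP(V_n,\pi_2)$ is the multiplicity of $\pi_2$ in the $\pi_2$-isotypic direct summand of $V_n$. These numbers increase to the multiplicity of $\pi_2$ in $V_\omega$. The limit formula shows that this multiplicity is finite, and it then equals $\dim\Hom_H(\pi_1,\pi_2)$. \qed

\section{Parts 2 and 3 of Theorems \ref{thm:main} and \ref{thm:D}}\label{sec:lift}

\subsection{Transfer of the integrals}
The following lemma treats $H$ and $D^\times$ together. Either $L\subset M_2(F)$, $\iota=i$ and $\nu=1$, or $L\subset D$, $\iota=j$ and $\nu=\nu_j$. In both cases $\iota(y)^2=\nu(\Nm y)\tilde y^2$ for $y\in L^\times$.

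\begin{lemma}\label{lem:transfer}
Let $\varphi$ be a locally constant function on $L^\times$ such that $\varphi(zx)=\omega_{\pi_1}(\iota(z))^{-1}\varphi(x)$ for $z\in Z_0$. Then
\[\int_{L^\times/F^{\times2}}\Delta(x)\,\Theta_{\pi_1}(\iota(x))\,\varphi(x)\,dx=\int_{L^\times/F^\times}\Delta(y)\,\Theta_\Pi(y)\,\nu(\Nm y)\,\varphi(y^2)\,dy .\]
\end{lemma}

\begin{proof}
Call the integrand on the right $\Phi(y)$. For $z\in F^\times$ we have $\iota(z^2)=\nu(z^2)(z^2,1)$ and $\omega_\Pi(z)=\omega_{\pi_1}((z^2,1))$. So $\Phi$ is invariant under $F^\times$.

Let $x\in L^\times$ be regular. Its square roots in $G$ lie in its centralizer $L\otimes E=L\oplus\sqrt d\,L$. Since $L$ is a field, $(a+\sqrt d\,b)^2$ lies in $L$ only when $ab=0$. So the square roots lie in $L^\times\sqcup\sqrt d\,L^\times$. This includes the case $L\cong E$.

We multiply \eqref{eq:FK}, for the lift $\iota(x)$, by $\varphi(x)$ and examine the terms. For a root $y\in L^\times$, \eqref{eq:star} gives $\iota(x)/y^*=\nu(\Nm y)$, so the term is $\Phi(y)$.

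For a root $\sqrt d\,y$ we have $x=dy^2$, and
\[\frac{\iota(x)}{(\sqrt d\,y)^*}=\frac{\iota(d)}{(d,1)}\,\nu(\Nm y),\qquad\Theta_\Pi(\sqrt d\,y)=\omega_{\pi_1}((d,1))\,\Theta_\Pi(y).\]
Since $\omega_{\pi_1}(\iota(d))\varphi(dy^2)=\varphi(y^2)$, this term is also $\Phi(y)$. Hence the integrand on the left is
\[|2|_E^{-1}\Bigl(\sum_{y\in L^\times,\ y^2=x}\Phi(y)+\sum_{y\in L^\times,\ y^2=x/d}\Phi(y)\Bigr).\]

The two sums have the same integral. Squaring is an isomorphism from $L^\times/F^\times$ onto $L^{\times2}/F^{\times2}$, and this subgroup has volume $[L^\times:L^{\times2}]^{-1}=|2|_E/4$. Each square has the two roots $\pm y$. The left side therefore equals
\[|2|_E^{-1}\cdot2\cdot\frac{|2|_E}{4}\cdot2\int_{L^\times/F^\times}\Phi=\int_{L^\times/F^\times}\Phi .\qedhere\]
\end{proof}

For a finite dimensional representation $\sigma$ of $D^\times$ we have $\Theta_\sigma(y^2)=\Theta_{\Psi^2\sigma}(y)$. The embeddings of $L$ in $M_2(F)$ and in $D$ are conjugate under $G$, so $\Theta_\Pi$ has the same restriction to $L^\times$ for both.

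Let $\sigma$ be irreducible, with central character equal to $\omega_{\pi_1}\circ\iota$ on $Z_0$. Apply Lemma \ref{lem:transfer} with $\varphi(x)=\Theta_\sigma(x^{-1})$, and then apply Theorem \ref{thm:int}(2) to $\Pi$. This gives
\begin{equation}\label{eq:key}
\frac12\sum_L\int_{L^\times/F^{\times2}}\Delta(x)\,\Theta_{\pi_1}(\iota(x))\,\Theta_\sigma(x^{-1})\,dx=\langle\Pi,(\nu^{-1}\circ\Nm)\otimes\Psi^2\sigma\rangle .
\end{equation}

\subsection{Restriction to $H$}
\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
On regular elliptic elements $\Theta_{\pi_2}=-\Theta_\sigma$, by \cite[Proposition 15.5]{JL}. Part (2) therefore follows from Theorem \ref{thm:int}(1) and \eqref{eq:key} with $\iota=i$.

Every constituent $\rho$ of $\Psi^2\sigma$ has central character $\omega^2=\omega_\Pi|_{F^\times}$. If $\pi_1$ is not an even Weil representation, then $\Pi$ is infinite dimensional. By Theorem \ref{thm:prasad}, $\langle\Pi,\rho\rangle$ is then $1$ when $\epsilon(\Pi,\rho)=-1$, and $0$ otherwise. If $\Pi$ is a character, then $\langle\Pi,\rho\rangle$ is $1$ for $\rho=\Pi|_{D^\times}$, and $0$ otherwise. This proves (3).
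\end{proof}

\begin{remark}
For the Steinberg representation, the formula reads
\[\dim\Hom_H(\pi_1,\mathrm{St})=\wh(\pi_1,1)-\dim\Hom_{D^\times}(\Pi,\C).\]
When $\Pi$ is trivial, $\langle\Pi,\Psi^2\sigma\rangle$ is the Frobenius--Schur indicator of $\sigma$. It equals $-1$ if $\sigma$ is self-dual with non-trivial central character \cite{PR}. So the second term in Theorem \ref{thm:main}(2) can be negative, and cannot in general be replaced by the dimension of a space.
\end{remark}

\subsection{Restriction to $D^\times$}
\begin{proof}[Proof of Theorem \ref{thm:D}(2) and (3)]
Part (2) is Theorem \ref{thm:int}(2) combined with \eqref{eq:key} for $\iota=j$.

For (3), suppose first that $\omega_{E/F}(-1)=-1$. By the last paragraph of Section \ref{sec:split}, we can choose $j$ with $\nu_j=\omega_{E/F}$. Proposition \ref{prop:nu} shows that $j=i$ on $F^{\times2}$, and that
\[j(d)/i(d)=(d,d)_F\,(d,-\alpha d)_F=(d,-1)_F\,(d,\alpha)_F=1 .\]
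So $j=i$ on $Z_0$, and part (2) applies to the transfer $\sigma$ of $\pi_2$.

If $\pi_1$ is an irreducible principal series, then so is $\Pi$. Hence $\Theta_\Pi$ vanishes on the regular elements of $L^\times$ unless $L\cong E$. On $E^\times$ the character $\nu_j\circ\Nm$ is trivial. By Theorem \ref{thm:int}(2), the twist in part (2) therefore has no effect, and
\[\dim\Hom_{D^\times}(\pi_1\circ j,\sigma)=\langle\Pi,\Psi^2\sigma\rangle .\]
Since $\wh(\pi_1,\omega)=k$, the identity \eqref{eq:patel} follows from Theorem \ref{thm:main}(2).

Now suppose that $\omega_{E/F}(-1)=1$, and let $j$ be arbitrary. Take $\pi_2=\mathrm{St}$, so that $\sigma$ is trivial. For purely imaginary $s$, take $\pi_1=\Ind\tau_s$, where
\[\omega_{\tau_s}\bigl((\diag(a_1,a_2),1)\bigr)=|a_1/a_2|_E^s\qquad(a_1,a_2\in E^{\times2}).\]
These form an infinite family of irreducible representations.

The pairs excluded in (P2) are those for which $\pi_2$ is a quotient of a principal series of $H$ induced from $\tau_s|_{A(F)}$, possibly shifted by $\delta_F^{1/2}$. The inducing characters $\xi$ have $s(\xi)\geq0$, whereas $\mathrm{St}$ is a quotient of $I(\xi)$ only when $s(\xi)=-1$. So our pairs are not excluded.

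The lift $\Pi$ is induced from $(|\cdot|_E^{2s},|\cdot|_E^{-2s})$. The group $D^\times$ acts transitively on $\mathbb P^1(E)$, with stabilizer $E^\times=\{\diag(y,\bar y)\}$. Hence
\[\Pi|_{D^\times}=\Ind_{E^\times}^{D^\times}1 .\]
In particular $\langle\Pi,1\rangle=1$, and Theorem \ref{thm:main}(2) gives $\dim\Hom_H(\pi_1,\mathrm{St})=k-1$.

If $j(Z_0)$ acts non-trivially on $\pi_1$, then $\Hom_{D^\times}(\pi_1\circ j,\C)=0$. Otherwise, by part (2), this space has dimension $\langle\Pi,\nu_j^{-1}\circ\Nm\rangle$. That number is non-zero only if $\nu_j$ is trivial on $\Nm E^\times$, which is impossible, because $-1\in\Nm E^\times$ and $\nu_j(-1)=-1$. In both cases the left side of \eqref{eq:patel} is $k-1$.
\end{proof}

\end{document}
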